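# Supercritical hyper-viscosity for Navier-Stokes and primitive equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 3-D incompressible Navier-Stokes equations are shown to be globally regular for large data if the Lions hyper-viscosity is added in the two horizontal directions only, that is, for the dissipation $-\nu\Delta+\varepsilon(-\Delta_H)^{5/4}$. This holds on the torus and in a channel with no-slip boundary conditions. On the torus the vertical viscosity may even be weakened to $(-\partial_z^2)^m$ with $m>1/2$. The 3-D primitive equations are shown to be globally regular with full or horizontal hyper-viscosity of every order $l>1$. The results reach into the range where the energy is supercritical by a power, which for horizontal hyper-viscosity is $l<4/3$. The proofs propagate an $L^p$-bound, $p>2$, for the horizontal velocity, although there is no maximum principle.

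## 1. Introduction

This article concerns the 3-D Navier-Stokes and primitive equations and the question of how much hyper-viscosity prevents singularities. Numerical models often add $\varepsilon(-\Delta)^l$, $l>1$, to the viscous term. Atmospheric models often add only the horizontal term $\varepsilon(-\Delta_H)^l$, where $\Delta_H=\partial_x^2+\partial_y^2$, cf. [12]. This term requires no additional boundary conditions at the top and bottom.

By the theorem of Lions [15], $(-\Delta)^{5/4}$ makes the Navier-Stokes equations globally well-posed. Hussein [8] proved global well-posedness in $L^2$ for both systems with horizontal hyper-viscosity of order $l=2$, and for the primitive equations with $(-\Delta)^{8/5}$. These results use the energy as the only a priori bound. The energy is critical at $l=5/4$ for full hyper-viscosity and at $l=4/3$ for horizontal hyper-viscosity, see Subsection 2.2. The aim here is to prove global regularity below these thresholds.

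First, the exponent $5/4$ is shown to be needed in the horizontal directions only. For the Navier-Stokes equations with $-\nu\Delta+\varepsilon(-\Delta_H)^{5/4}$, every Leray-Hopf solution is smooth for positive times. It is unique if the horizontal part of the datum lies in $L^p$ for some $p>12/5$.

Second, the primitive equations are shown to be globally regular for every $l>1$. The case $l=1$ is the theorem of Cao and Titi [3]. Their proof relies on an $L^6$-estimate of maximum principle type, which is not available for higher order operators. So it was not clear that adding a weak hyper-viscosity preserves regularity.

Third, global strong solutions for the horizontal Lions exponent are obtained in a channel with no-slip boundary conditions.

The method is as follows. The energy is supercritical because of thin layers of horizontal size $\lambda^{-1}$ and height $\lambda^{-l}$. The pressure does not resolve such layers, since it averages vertically over the length $\lambda^{-1}$. Inside a layer the horizontal velocity $v$ is therefore essentially transported and dissipated, which suggests estimating $\|v\|_{L^p}$. For $l=5/4$ three facts combine:

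- The hyper-viscosity is coercive in $L^p$ for $2<p<3$.
- The pressure term in the $L^p$-estimate is controlled by this coercivity and the energy dissipation.
- A bound on $v$ in $L^p$ is subcritical for $p>13/6$.

For the hyper-viscous Navier-Stokes equations, Tao [20] and Barbato, Morandin and Romito [1] weakened the Lions dissipation by logarithmic factors. Colombo and Haffter [4] reached exponents slightly below $5/4$, depending on the size of the data. Anisotropic operators with vertical hyper-viscosity are treated by Zhang [24] and Wang [22]. Yang, Jiu and Wu [23] and Ma and Li [18] omit one direction for each velocity component, the direction depending on the component. Here no component has vertical hyper-viscosity. Without hyper-viscosity, Leray-Hopf solutions are not unique by the computer-assisted proof in [7], and blow-up with a smooth force has been reported, see the introduction of [6].

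Weak solutions of the primitive equations go back to [16], and their uniqueness in two dimensions was proven recently in [14]. Larios and Titi [11] discuss whether hyper-viscosity can be destabilizing through the loss of a maximum principle. The order of the estimates used below for the primitive equations ($v$ in $L^p$, then $\partial_zv$, then $\nabla_Hv$) is that of [3].

The $L^p$-coercivity in Subsection 4.2 is an auxiliary inequality of Stroock-Varopoulos type, cf. [5] for orders $l\le1$. It is proven in full. Langer and Maz'ya [10] showed that no such inequality holds for differential operators of order above two, and their computation for fourth order operators is the local model for Lemma 4.4. Li and Sire [13] showed that it fails for every $l>1$ if $p$ is large. The restriction $l<3/2$ is familiar from truncations in Sobolev spaces [2, 19].

Section 2 fixes the setting, Section 3 states the results, and Section 4 contains the proofs.

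## 2. Preliminaries

Let $\Omega=\mathbb T^3$, $\mathbb T=\mathbb R/2\pi\mathbb Z$, with coordinates $(x_H,z)$, and let $0<T<\infty$. Write $u=(v,w)$ with $v=(v_1,v_2)$. The hyper-viscous Navier-Stokes equations are
$$\partial_tu+u\cdot\nabla u+Au+\nabla P=f,\qquad \operatorname{div}u=0. \tag{HNS}$$
The hyper-viscous primitive equations are
$$\partial_tv+u(v)\cdot\nabla v+Av+\nabla_HP=f,\qquad \partial_zP=0,\qquad\operatorname{div}_H\bar v=0. \tag{HPE}$$
In (HPE), $v$ is even in $z$, $\bar v$ is its vertical mean, and $u(v)=(v,w(v))$ with $w(v)=-\int_0^z\operatorname{div}_Hv$. For $\varepsilon>0$ and $l>1$ the operator $A$ is one of

- (i) $A=-\nu\Delta+\varepsilon(-\Delta)^l$, with $\nu\ge0$;
- (ii) $A=-\nu\Delta+\varepsilon(-\Delta_H)^l$, with $\nu>0$;
- (iii) $A=\nu(-\partial_z^2)^m+\varepsilon(-\Delta_H)^{l}$, with $\nu>0$, $l=5/4$ and $1/2<m\le1$.

### 2.1. Function spaces

The $L^p$-norm is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. One sets $L^q_zL^r_H=L^q(\mathbb T;L^r(\mathbb T^2))$, and similarly for Sobolev spaces. Fourier variables are $k=(k_H,k_3)$.

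To treat both systems together, let $\psi=u$ and $u(\psi)=u$ for (HNS), and $\psi=v$ for (HPE). Let $L^2_\sigma$ be the space of $L^2$-fields satisfying the respective divergence and parity conditions. The orthogonal projection $\mathbb P$ onto $L^2_\sigma$ removes the pressure and commutes with $A$, $\Delta_H$ and $\partial_z^2$. The force $f$ is smooth up to $t=0$, with $\mathbb Pf=f$.

### 2.2. Operator domains and scaling

Put $m=l$ in case (i) and $m=1$ in case (ii), and define
$$\rho(k)=1+|k_H|^l+|k_3|^m,\qquad \|\phi\|_X=\|\rho\hat\phi\|_{\ell^2},\qquad N=\frac2l+\frac1m .$$
Then $\|\phi\|_X$ is equivalent to $\|\phi\|+\|A^{1/2}\phi\|$, and $X\subset H^1$ in cases (i) and (ii).

The transport terms and the leading part of $A$ are homogeneous under $v\mapsto\lambda^{2l-1}v(\lambda^{2l}t,\lambda x_H,\lambda^{l/m}z)$. This scaling preserves the $L^p$-norm exactly for
$$p=p_c:=\frac{N}{2-1/l}=\frac{2+l/m}{2l-1}.$$
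So the energy is supercritical, meaning $p_c>2$, for $l<5/4$ in case (i), for $l<4/3$ in case (ii), and always in case (iii). For $l<3/2$ one also sets
$$p^*=\frac{2l-1}{2l-2}.$$

### 2.3. Weak solutions

**Definition 2.1.** Let $A$ be as in (i) or (ii), and let $\psi_0\in L^2_\sigma$. A *weak solution* is a function $\psi\in C^w([0,T];L^2_\sigma)\cap L^2(0,T;X)$ with $\psi(0)=\psi_0$ and the following two properties.

- For $0\le s<t\le T$ and all smooth $L^2_\sigma$-valued $\varphi$,
$$\langle\psi,\varphi\rangle\big|_s^t=\int_s^t\langle\psi,\partial_t\varphi-A\varphi+u(\psi)\cdot\nabla\varphi\rangle+\langle f,\varphi\rangle .$$
- For $s=0$ and almost all $s>0$, and for all $t\in(s,T]$,
$$\|\psi(t)\|^2+2\int_s^t\|A^{1/2}\psi\|^2\le\|\psi(s)\|^2+2\int_s^t\langle f,\psi\rangle .$$

A weak solution is *strong* if it lies in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ and is smooth on $(0,T]\times\Omega$.

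Weak solutions exist by the usual compactness argument [16, 21]. They satisfy $\psi(t)\to\psi_0$ in $L^2$ as $t\to0$. Weak solutions, and smooth solutions in all three cases, satisfy
$$\sup_t\|\psi\|^2+\int\|\psi\|_X^2\,dt\le C(\|\psi_0\|,f,T).\tag{2.1}$$

## 3. Main results

No smallness or largeness of the data, of $\nu$ or of $\varepsilon$ is assumed.

**Theorem 3.1 (Navier-Stokes equations).** *Consider (HNS) with $A=-\nu\Delta+\varepsilon(-\Delta_H)^l$, where $\nu,\varepsilon>0$ and $l\ge5/4$. Let $u_0=(v_0,w_0)\in L^2_\sigma$.*

*(a) If $u_0\in H^1$, there is exactly one weak solution, and it is strong. It is smooth on $[0,T]\times\Omega$ if $u_0$ is smooth.*

*(b) Every weak solution is smooth on $(0,T]\times\Omega$.*

*(c) If $l<3/2$ and $v_0\in L^p$ for some $p>3/l$, the weak solution is unique.*

*(d) If instead $A=\nu(-\partial_z^2)^m+\varepsilon(-\Delta_H)^{5/4}$ with $1/2<m\le1$, then every smooth $u_0$ gives a unique smooth solution on $[0,T]\times\Omega$.*

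**Theorem 3.2 (Primitive equations).** *Consider (HPE) with $A$ as in (i) or (ii), and any $l>1$. Let $v_0\in L^2_\sigma$.*

*(a) If $v_0\in H^1$, there is exactly one weak solution, and it is strong. It is smooth on $[0,T]\times\Omega$ if $v_0$ is smooth.*

*(b) Every weak solution is smooth on $(0,T]\times\Omega$.*

In the channel $\Omega_0=\mathbb T^2\times(0,\pi)$, let $L^2_\sigma(\Omega_0)$ be the solenoidal fields with zero normal trace, and let $\mathbb P$ be the Helmholtz projection. Put $A_0=\mathbb P(-\nu\Delta+\varepsilon(-\Delta_H)^{5/4})$ with
$$D(A_0)=\{u\in H^2\cap H^1_0\cap L^2_\sigma:(-\Delta_H)^{5/4}u\in L^2\}.$$
Let $V=D(A_0^{1/2})$, which equals $\{u\in H^1_0\cap L^2_\sigma:(-\Delta_H)^{5/8}u\in L^2\}$.

**Theorem 3.3 (No-slip boundary conditions).** *Let $\nu,\varepsilon>0$, $u_0\in V$, and let $f=\mathbb Pf$ be smooth on $[0,T]\times\overline{\Omega_0}$. Then (HNS) in $\Omega_0$, with $A=-\nu\Delta+\varepsilon(-\Delta_H)^{5/4}$ and $u=0$ on $\partial\Omega_0$, has a unique solution*
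$$u\in H^1(0,T;L^2_\sigma(\Omega_0))\cap L^2(0,T;D(A_0)),\qquad u(0)=u_0 .$$

**Remarks 3.4.** (a) For $l=5/4$ one has $p^*=3$. In Theorem 3.1 (d) one has $p_c=(8m+5)/(6m)$, so the condition $m>1/2$ is exactly $p_c<p^*$.

(b) Uniqueness for arbitrary data in $L^2$, which [8] obtains for larger exponents, is not claimed here. By part (b) of Theorems 3.1 and 3.2, two weak solutions can separate only at $t=0$.

Optimality of $5/4$ is not claimed either. The condition $l\ge5/4$ enters through the pressure estimate (4.9). On fields concentrated in a small ball, horizontal and full hyper-viscosity have the same size. Lowering $l$ in Theorem 3.1 therefore meets the same obstruction as lowering the exponent in Lions' theorem.

## 4. Proofs

The constants $c,C>0$ change from line to line. The number $\eta>0$ is arbitrarily small, and $C$ may depend on it.

### 4.1. Some estimates

There are at most $CR^N$ lattice points with $\rho(k)\le R$. Hence $\rho^{-\sigma}\in\ell^{N/\sigma,\infty}$, and the Hölder and Hausdorff-Young inequalities in Lorentz spaces give
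$$\|\phi\|_q\le C\|\rho^\sigma\hat\phi\|_{\ell^2},\qquad \sigma=N\Big(\frac12-\frac1q\Big),\quad 2<q<\infty.\tag{4.1}$$
Ladyzhenskaya's inequality on horizontal slices gives
$$\|\phi\|^2_{L^2_zL^4_H}\le C\|\phi\|\,\|\phi\|_{H^1}.\tag{4.2}$$

**Lemma 4.1.** *Let $p\ge2$ and $p>p_c$. There is $\kappa<\infty$ such that*
$$\int|v||\phi||\nabla_H\phi|\le\eta\|\phi\|_X^2+C\|v\|_p^{\kappa}\|\phi\|^2 .$$

*Proof.* Put $\sigma_1=p_c/p\in(0,1)$ and $\sigma_2=(1-1/l)\sigma_1$. Then $\sigma_1+\sigma_2=N/p\le N/2$. So $\sigma_i=N(1/2-1/q_i)$ defines exponents $q_i\in(2,\infty)$ with $1/p+1/q_1+1/q_2=1$. Since $|k_H|\le\rho^{1/l}$, (4.1) bounds the integral by
$$C\|v\|_p\|\rho^{\sigma_1}\hat\phi\|_{\ell^2}\|\rho^{\sigma_2+1/l}\hat\phi\|_{\ell^2}.$$
Both powers of $\rho$ are less than one. Interpolation and Young's inequality give the claim. ∎

**Lemma 4.2.** *For both systems and integers $n\ge1$,*
$$\|u(\psi)\cdot\nabla\psi\|_{H^{n-1}}\le C\|\psi\|_{H^{3/2}}\|\psi\|_{H^{n+1/2}}.$$

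*Proof.* For (HPE), $w(v)$ is odd in $z$ and $\partial_zw(v)=-\operatorname{div}_Hv$. So in both cases
$$\|\partial^\alpha u(\psi)\|_{L^\infty_zL^4_H}\le C\|\partial^\alpha u(\psi)\|_{H^1_zH^{1/2}_H}\le C\|\psi\|_{H^{|\alpha|+3/2}}.$$
Also $\|\nabla\partial^\beta\psi\|_{L^2_zL^4_H}\le C\|\psi\|_{H^{|\beta|+3/2}}$. Apply Leibniz' rule with $|\alpha|+|\beta|\le n-1$ and interpolate. ∎

### 4.2. Hyper-viscosity in $L^p$

In this subsection $\theta$ is a smooth real function on $\mathbb T^d$, $1<l<3/2$ and $s=l-1$. Write $\delta_h\theta=\theta(\cdot+h)-\theta$ for $h\in\mathbb R^d$.

**Lemma 4.3.** *For $a<b$, let $E_{a,b}$ be the set of $x$ such that one of $\theta(x),\theta(x+h)$ is $\le a$ and the other is $\ge b$. Then*
$$|E_{a,b}|\le\int_{\{a<\theta<b\}}\Big(\frac{|h\cdot\nabla\theta|}{b-a}-1\Big)_+dx .$$

*Proof.* Fix $x$ and $R>0$, and put $\phi(t)=\theta(x+th)$ on $[0,R+1]$. Call an open interval $I$ a *crossing* if $a<\phi<b$ on $I$ and $\phi$ takes the values $a$ and $b$ at its two ends. Distinct crossings are disjoint.

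If $t\in[0,R]$ and $x+th\in E_{a,b}$, then $[t,t+1]$ contains a crossing. For a given crossing $I$, the set of $t$ with $I\subset[t,t+1]$ has measure at most $(1-|I|)_+$. Since $\int_I|\phi'|\ge b-a$,
$$(1-|I|)_+\le\int_I\Big(\frac{|\phi'|}{b-a}-1\Big)_+dt .$$
Sum over the crossings and integrate in $x$. By translation invariance, $R|E_{a,b}|$ is at most $R+1$ times the claimed bound. Let $R\to\infty$. ∎

For functions on $\mathbb R$ define
$$L\gamma(a)=\int_0^\infty\big(2\gamma(a)-\gamma(a+t)-\gamma(a-t)\big)\,t^{-1-2s}dt .$$
The symbol of $L$ is a positive multiple of $|\xi|^{2s}$.

**Lemma 4.4.** *Let $g$ be smooth, let $\gamma=g'\ge0$, and let $\gamma$ and $\gamma''$ be bounded. Then, with $c=c(d,l)>0$,*
$$\int g(\theta)(-\Delta)^l\theta\ge c\int|\nabla\theta|^{2l}\,(L\gamma)(\theta).$$

*Proof.* By homogeneity and rotation invariance,
$$|k|^{2l}=c\int_{\mathbb R^d}\big((h\cdot k)^2-|e^{ih\cdot k}-1|^2\big)|h|^{-d-2l}dh .$$
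The integrand is non-negative, and it is integrable because $1<l<2$. Put $\mu=|h\cdot\nabla\theta(x)|$. Parseval's identity gives
$$\int g(\theta)(-\Delta)^l\theta=c\int B(h)|h|^{-d-2l}dh,\qquad B(h)=\int\big(\gamma(\theta)\mu^2-\delta_h[g(\theta)]\,\delta_h\theta\big)dx .$$
For $y<y'$ one has $(g(y')-g(y))(y'-y)=\iint_{y\le a<b\le y'}(\gamma(a)+\gamma(b))\,da\,db$. Hence, by Lemma 4.3,
$$\begin{aligned}\int\delta_h[g(\theta)]\,\delta_h\theta&=\iint_{a<b}(\gamma(a)+\gamma(b))|E_{a,b}|\,da\,db\\
&\le\int\iint_{a<\theta(x)<b}(\gamma(a)+\gamma(b))\Big(\frac\mu{b-a}-1\Big)_+da\,db\,dx\\
&=\int\mu^2\int_0^1\big(\gamma(\theta-\mu r)+\gamma(\theta+\mu r)\big)\omega(r)\,dr\,dx .\end{aligned}$$
The last step substitutes $a=\theta-\mu r$, $b=\theta+\mu r'$, and uses $\omega(r)=\int_r^1(t^{-1}-1)dt\ge0$. Since $\int_0^1\omega=1/2$,
$$B(h)\ge\int\mu^2\int_0^1\big(2\gamma(\theta)-\gamma(\theta-\mu r)-\gamma(\theta+\mu r)\big)\omega(r)\,dr\,dx .$$
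The integrand is bounded by $C\omega(r)\min\{|h|^2,|h|^4\}$, so the $h$-integral may be taken first. Write $h=|h|e$ and substitute $t=\mu r$ for $|h|$. The radial integral equals $|e\cdot\nabla\theta|^{2l}\,r^{2s}\omega(r)\,(L\gamma)(\theta)$. Integration over $r$ and $e\in S^{d-1}$ proves the claim. ∎

**Proposition 4.5.** *Let $2<p<p^*$. Then $|\theta|^{p/2l}\in W^{1,2l}$, and with $c=c(d,l,p)>0$,*
$$\int|\theta|^{p-2}\theta\,(-\Delta)^l\theta\ge c\int\big|\nabla|\theta|^{p/2l}\big|^{2l}.$$

*Proof.* The conjugate exponent $q=p'$ satisfies $2l-1<q<2$. Let $g_0(a)=|a|^{q-2}a$ and $g_n=g_0*\chi_n$, where $\chi_n\ge0$ are standard mollifiers. Each $g_n$ is a smooth increasing diffeomorphism of $\mathbb R$ to which Lemma 4.4 applies.

For $0<\beta<1$, the Fourier transform of $|a|^{-\beta}$ is a positive multiple of $|\xi|^{\beta-1}$. Use this for $\beta=2-q$ and for $\beta=2-q+2s=2l-q$, both of which lie in $(0,1)$. It gives
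$$Lg_n'=c\,|\cdot|^{q-2l}*\chi_n\ge0,\qquad c>0 .$$
Put $\theta_n=g_n^{-1}(\theta)$. By the symmetry of $(-\Delta)^l$ and Lemma 4.4,
$$\int\theta_n(-\Delta)^l\theta=\int g_n(\theta_n)(-\Delta)^l\theta_n\ge c\int|\nabla\theta_n|^{2l}(Lg_n')(\theta_n).$$
One has $g_n\to g_0$ uniformly, and in $C^1_{loc}(\mathbb R\setminus\{0\})$. So $\theta_n\to\theta_*:=|\theta|^{p-2}\theta$ uniformly, and $\nabla\theta_n\to\nabla\theta_*$ pointwise on $\{\theta\ne0\}$. Fatou's lemma and $(p-1)q=p$ yield
$$\int\theta_*(-\Delta)^l\theta\ge c\int_{\{\theta\neq0\}}|\nabla\theta_*|^{2l}|\theta_*|^{q-2l}=c'\int_{\{\theta\neq0\}}|\nabla\theta|^{2l}|\theta|^{p-2l}.$$
The last integral is a multiple of $\int|\nabla|\theta|^{p/2l}|^{2l}$. Membership in $W^{1,2l}$ follows by letting $\delta\to0$ in the Lipschitz functions $(|\theta|^{p/2l}-\delta)_+$. ∎

### 4.3. $L^p$-bounds for the horizontal velocity

**Lemma 4.6.** *Let $u\in H^1(\mathbb T^3)$ be divergence free, and let $P$ have mean zero with $-\Delta P=\operatorname{div}(u\cdot\nabla u)$. Then*
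$$-\Delta P=\operatorname{div}\mathcal G,\qquad \mathcal G=\big(\operatorname{div}_H(v\otimes v),\ 2v\cdot\nabla_Hw\big).\tag{4.3}$$
*Moreover, for $2<p<\infty$,*
$$\|P\|_p\le C\big\||v||\nabla_Hu|\big\|_{L^r_zL^a_H},\qquad\frac1r=\frac1p+\frac12,\quad\frac1a=\frac1p+\frac14 .\tag{4.4}$$

*Proof.* One has
$$\operatorname{div}(u\cdot\nabla u)=\operatorname{div}_H\operatorname{div}_H(v\otimes v)+2\partial_z\operatorname{div}_H(vw)+\partial_z^2(w^2).$$
Inserting $\partial_z(w^2)=-2w\operatorname{div}_Hv$ gives (4.3), and $|\mathcal G|\le C|v||\nabla_Hu|$.

On $[-\pi,\pi]^3$ the kernel of $\nabla(-\Delta)^{-1}$ is bounded by $C|x|^{-2}\le C|x_H|^{-3/2}|z|^{-1/2}$. Minkowski's inequality and the Hardy-Littlewood-Sobolev inequality on $\mathbb T^2$ give
$$\|P(\cdot,z)\|_{L^p_H}\le C\int_{\mathbb T}|z-\zeta|^{-1/2}\|\mathcal G(\cdot,\zeta)\|_{L^a_H}d\zeta .$$
Since $r>1$, the Hardy-Littlewood-Sobolev inequality on $\mathbb T$ gives (4.4). ∎

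**Proposition 4.7.** *Let $1<l<3/2$ and $2<p<p^*$. For (HNS) assume also $l\ge5/4$. Then every smooth solution on $[0,T')$, $T'\le T$, satisfies*
$$\sup_{t<T'}\|v(t)\|_p\le C(\|\psi_0\|,\|v_0\|_p,f,T).$$

*Proof.* Put
$$G_j=|v_j|^{p/2l},\qquad Y=\sum_{j=1}^2\|v_j\|_p^p,\qquad Z=\sum_{j=1}^2\|\nabla_HG_j\|_{2l}^{2l},\qquad D=\|\psi\|_X .$$
Test the equation for $v_j$ with $|v_j|^{p-2}v_j$. The transport term vanishes. The operators $-\Delta$ and $(-\partial_z^2)^m$, $m\le1$, give non-negative contributions, since their semigroups are convolutions with probability measures. Apply Proposition 4.5 on $\mathbb T^3$ in case (i), and on each horizontal slice otherwise. This gives
$$\tfrac1pY'+cZ\le|\Pi|+C(1+Y),\qquad\Pi=\sum_{j=1}^2\int\partial_jP\,|v_j|^{p-2}v_j .\tag{4.5}$$

Let $p<b<\infty$ and $\sigma=(1-p/b)/l$. On each slice the Gagliardo-Nirenberg inequality gives
$$\|v_j\|_{L^b_H}^p=\|G_j\|_{L_H^{2lb/p}}^{2l}\le C\|G_j\|_{L_H^{2l}}^{2l(1-\sigma)}\|G_j\|_{W_H^{1,2l}}^{2l\sigma}.$$
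Integrating in $z$ and using Hölder's inequality,
$$\|v\|^p_{L^p_zL^b_H}\le CY^{1-\sigma}(Y+Z)^\sigma .\tag{4.6}$$

*Navier-Stokes equations.* Here $p<3$. Since $H^{1/4}(\mathbb T^2)\subset L^{8/3}(\mathbb T^2)$ and $l\ge5/4$,
$$\|\nabla_Hu\|_{L^2_zL^{8/3}_H}\le CD .\tag{4.7}$$
Choose $1/b=1/p-1/8$, so that $\sigma=p/(8l)$. Then (4.4), Hölder's inequality and (4.6) give
$$\|P\|_p\le C\|\nabla_Hu\|_{L^2_zL^{8/3}_H}\|v\|_{L^p_zL^b_H}\le CD\,Y^{\frac1p-\frac1{8l}}(Y+Z)^{\frac1{8l}}.\tag{4.8}$$
In $\Pi$ only horizontal derivatives fall on $P$. Integrating by parts,
$$|\Pi|\le C\sum_j\int|P|\,|v_j|^{p-1-\frac p{2l}}|\nabla_HG_j|\le C\|P\|_p\,Y^{1-\frac1p-\frac1{2l}}Z^{\frac1{2l}} .$$
Together with (4.8) this yields
$$|\Pi|\le CD\,Y^{1-\frac5{8l}}(Y+Z)^{\frac5{8l}}\le\eta(Y+Z)+C(1+D^2)Y,\tag{4.9}$$
because $5/(8l)\le1/2$.

*Primitive equations.* The vertical mean of (HPE) gives $-\Delta_HP=\operatorname{div}_H\overline{\operatorname{div}_H(v\otimes v)}$. Let $1/a=1/2+1/(2p)$. By the boundedness of the Riesz transforms,
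$$\|\nabla_HP\|_{L^a(\mathbb T^2)}\le C\|\nabla_Hv\|\,\|v\|_{L^2_zL^{2p}_H}.$$
Since $a'=2p/(p-1)$, Hölder's inequality and (4.6) with $b=2p$ give
$$|\Pi|\le CD\|v\|^p_{L^p_zL^{2p}_H}\le CD\,Y^{1-\frac1{2l}}(Y+Z)^{\frac1{2l}}\le\eta(Y+Z)+C(1+D^2)Y .$$

In both cases $D^2$ is integrable by (2.1). The claim follows from (4.5) and Grönwall's inequality. ∎

### 4.4. Global strong solutions

**Proposition 4.8.** *In the settings of Theorems 3.1 and 3.2, every smooth solution on $[0,T')$, $T'\le T$, satisfies*
$$\sup_{t<T'}\|\psi\|^2_{H^1}+\int_0^{T'}\|\nabla\psi\|_X^2\le C(\|\psi_0\|_{H^1},f,T).$$

*Proof.* First, $\sup_t\|v\|_p$ is bounded for some $p\ge2$ with $p>p_c$. If $p_c<2$, take $p=2$ and use (2.1). Otherwise $l\le4/3$. In cases (i) and (ii) one has $p_c\le\frac{2+l}{2l-1}<3$ and
$$p^*-\frac{2+l}{2l-1}=\frac{2l^2-6l+5}{(2l-1)(2l-2)}>0 .$$
In case (iii), $p_c<3=p^*$. So Proposition 4.7 applies with any $p\in(p_c,\min\{3,p^*\})$, and $H^1\subset L^p$.

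For (HNS), testing with $-\Delta u$ gives
$$\frac12\frac d{dt}\|\nabla u\|^2+\|A^{1/2}\nabla u\|^2=-\sum_{i,j,n}\int\partial_nu_i\,\partial_iu_j\,\partial_nu_j+\langle\nabla f,\nabla u\rangle .$$
Among the indices $i,j,n$, either two are horizontal or two equal $3$. Each of the three pairs of indices occurs in one factor. So every term has a factor that is an entry of $\nabla_Hv$ or equals $\partial_zw=-\operatorname{div}_Hv$; compare [9] for this use of incompressibility. After a horizontal integration by parts, the sum is bounded by $C\int|v||\nabla u||\nabla_H\nabla u|$. Lemma 4.1 and Grönwall's inequality give the claim.

For (HPE), testing with $-\partial_z^2v$ produces the non-linear term
$$\int\big(\partial_zv\cdot\nabla_Hv-(\operatorname{div}_Hv)\,\partial_zv\big)\cdot\partial_zv .$$
It is bounded by $C\int|v||\partial_zv||\nabla_H\partial_zv|$. So Lemma 4.1 bounds $\partial_zv$ in $L^\infty(L^2)\cap L^2(X)$.

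Next, test with $-\Delta_Hv$. The term $\int(v\cdot\nabla_Hv)\cdot\Delta_Hv$ is covered by Lemma 4.1 with $\phi=\nabla_Hv$. For the other term, (4.2) gives
$$\begin{aligned}\Big|\int w\,\partial_zv\cdot\Delta_Hv\Big|&\le C\|\nabla_Hv\|_{L^2_zL^4_H}\|\partial_zv\|_{L^2_zL^4_H}\|\Delta_Hv\|\\&\le\eta\|\nabla_Hv\|_X^2+C\|\partial_zv\|^2\|\partial_zv\|_X^2\|\nabla_Hv\|^2 .\end{aligned}$$
The coefficient of $\|\nabla_Hv\|^2$ is integrable, so Grönwall's inequality applies once more. ∎

**Proposition 4.9.** *In the settings of Theorem 3.1 (a) and Theorem 3.2 (a), a strong solution exists on $[0,T]$. For smooth data it is smooth on $[0,T]\times\Omega$.*

*Proof.* Since $X\subset H^1$, Lemma 4.2 and interpolation give
$$\frac d{dt}\|\psi\|_{H^n}^2+c\|\psi\|^2_{H^{n+1}}\le C\big(1+\|\psi\|^4_{H^{3/2}}\big)\|\psi\|^2_{H^n}+C .\tag{4.10}$$
This also holds for Galerkin approximations. So smooth data have a smooth solution for a time depending only on $\|\psi_0\|_{H^2}$, and this solution continues as long as $\int\|\psi\|^4_{H^{3/2}}$ is finite. Since $\|\psi\|_{H^{3/2}}^4\le\|\psi\|_{H^1}^2\|\psi\|_{H^2}^2$, Proposition 4.8 shows that it exists on $[0,T]$.

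Multiplying (4.10) by $t^{n-1}$ and using induction on $n$, one obtains
$$\sup_t\,t^{n-1}\|\psi\|_{H^n}^2+\int_0^Tt^{n-1}\|\psi\|^2_{H^{n+1}}\le C_n(\|\psi_0\|_{H^1},f,T).$$
By Lemma 4.2 with $n=1$, $\partial_t\psi$ is bounded in $L^2(0,T;X')$. Now approximate $\psi_0\in H^1$ by smooth data. A subsequence of the solutions converges in $C([0,T];L^2)$ and in $C^\infty_{loc}((0,T]\times\Omega)$. The limit is a strong solution. ∎

*Proof of Theorem 3.1 (d).* Since $A\ge0$ commutes with derivatives, the $H^3$-energy method for the Euler equations gives a unique local smooth solution. It continues as long as its $H^3$-norm is bounded. For $n\ge2$, the Gagliardo-Nirenberg inequality bounds the non-linear term in the estimate of $\nabla^nu$ by
$$C\sum_{j=1}^n\int|\nabla^ju||\nabla^{n+1-j}u||\nabla^nu|\le C\|\nabla u\|\,\|\nabla^nu\|_4^2 .$$
Here $\|\nabla u\|$ is bounded by Proposition 4.8, and $N=8/5+1/m<4$. So (4.1) bounds the right-hand side by $\eta\|\nabla^nu\|_X^2+C\|\nabla^nu\|^2$. All Sobolev norms therefore stay bounded on $[0,T]$. ∎

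### 4.5. Weak-strong uniqueness

Let $\psi$ and $\psi'$ be weak solutions with the same data, where $\psi$ is smooth for $t>0$. Put $\delta=\psi'-\psi$. Use $\psi$ as a test function for $\psi'$ on $[s,t]$, and combine this with the two energy inequalities. Since $\langle u(\delta)\cdot\nabla\psi,\psi\rangle=0$, one obtains for almost all $s>0$ and all $t>s$
$$\|\delta(t)\|^2+2\int_s^t\|A^{1/2}\delta\|^2\le\|\delta(s)\|^2+2\int_s^t|J|,\qquad J=\langle u(\delta)\cdot\nabla\psi,\delta\rangle .$$
Moreover $\delta(s)\to0$ in $L^2$ as $s\to0$. By Grönwall's inequality, $\delta=0$ as soon as
$$|J|\le\eta\|\delta\|_X^2+K(t)\|\delta\|^2\quad\text{with }K\in L^1(0,T).\tag{4.11}$$

*Proof of parts (a) and (b) of Theorems 3.1 and 3.2.* Let $\psi$ be the strong solution from Proposition 4.9. By (4.2),
$$|J|\le C\|u(\delta)\|_{L^\infty_zL^2_H}\|\nabla\psi\|_{L^2_zL^4_H}\|\delta\|_{L^2_zL^4_H}\le C\|\psi\|_{H^{3/2}}\|\delta\|_{H^1}^{3/2}\|\delta\|^{1/2}.$$
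So (4.11) holds with $K=C\|\psi\|^4_{H^{3/2}}$, which proves (a).

For any weak solution and almost every $s$, one has $\psi(s)\in H^1$, and the energy inequality holds starting from $s$. By (a), $\psi$ is smooth on $(s,T]$. This proves (b). ∎

*Proof of Theorem 3.1 (c).* For $5/4\le l<3/2$ one has $\max\{2,p_c\}<3/l<p^*$. So one may assume $3/l<p<p^*$. Mollify $u_0$ and pass to the limit in the corresponding smooth solutions. By Proposition 4.7 this gives a weak solution $u$ with $v\in L^\infty(0,T;L^p)$. By (b), $u$ is smooth for $t>0$. It remains to verify (4.11).

Write $\delta=(\delta_H,\delta_3)$. Integration by parts and $\partial_zw=-\operatorname{div}_Hv$ give
$$|J|\le C\int|v||\delta||\nabla_H\delta|+C\int|v||\delta_3||\partial_z\delta|+C\int|\nabla_Hu||\delta_3||\delta| .$$
The first term is covered by Lemma 4.1.

Since $\operatorname{div}\delta=0$, one has $(1+|k_3|)|\hat\delta_3|\le C(1+|k_H|)|\hat\delta|$. Let $1/q=1/2-1/p$. Sobolev's embedding, and Agmon's inequality in $z$ for each horizontal mode, give
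$$\|\delta_3\|_q\le C\|\delta_3\|_{H^{1/p}_zH^{2/p}_H}\le C\|\delta\|_{L^2_zH^{3/p}_H},\qquad\|\delta_3\|_{L^\infty_zH_H^{3/8}}\le C\|\delta\|_{L^2_zH_H^{7/8}} .$$
So the second term is at most $C\|v\|_p\|\delta\|^{1-\vartheta}\|\delta\|_X^{1+\vartheta}$, where $\vartheta=3/(pl)<1$.

For the third term use (4.7) and $H^{3/8}(\mathbb T^2)\subset L^{16/5}(\mathbb T^2)$. It is at most
$$C\|u\|_X\|\delta\|_{L^2_zH_H^{7/8}}\|\delta\|_{L^2_zH_H^{3/8}}\le C\|u\|_X\|\delta\|\,\|\delta\|_X .$$
Thus (4.11) holds with $K=C(1+\|u\|_X^2)$. ∎

### 4.6. No-slip boundary conditions

The Stokes operator commutes with $(-\Delta_H)^{5/4}$, and both are non-negative. So $A_0$ is self-adjoint, and $\|A_0u\|$ is equivalent to $\|u\|_{H^2}+\|(-\Delta_H)^{5/4}u\|$. One has $\|u\cdot\nabla u\|\le C\|u\|_{H^1}^{3/2}\|u\|_{H^2}^{1/2}$. The standard local theory [21] therefore gives a unique local solution in the class of Theorem 3.3, which continues as long as $\|u\|_V$ is bounded. All constants below are independent of the existence time $T'\le T$.

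Now $p=2l=5/2$, so the exponents in (4.4) are $r=10/9$ and $a=20/13$. Put
$$Y=\sum_{j=1}^3\|u_j\|_{5/2}^{5/2},\qquad Z=\|\nabla_Hu\|_{5/2}^{5/2},\qquad D=\|u\|_V .$$
The energy equality bounds $D$ in $L^2(0,T')$. With $z_*=\min\{z,\pi-z\}$, define
$$R=\big\||v|\,(|\nabla_Hu|+|w|/z_*)\big\|_{L^r_zL^a_H}.$$
Hardy's inequality and (4.7) give $\|w/z_*\|_{L^2_zL_H^{8/3}}\le C\|\partial_zw\|_{L^2_zL_H^{8/3}}\le CD$. As in (4.8) it follows that
$$R\le CD\,Y^{3/10}(Y+Z)^{1/10}.\tag{4.12}$$

**Lemma 4.10.** *Normalize $P$ to have mean zero. Then, for $t<T'$,*
$$\int_0^t\|P\|_{5/2}^{5/3}\le C+C\int_0^tR^{5/3}.$$

*Proof.* As in [17], split $P=P_E+P_S$ with
$$\nabla P_E=-(I-\mathbb P)(u\cdot\nabla u),\qquad\nabla P_S=\nu(I-\mathbb P)\Delta u .$$
In this proof $k\in\mathbb Z^2$, and hats denote horizontal Fourier coefficients.

*Step 1: the part $P_E$.* Extend $v$ and $P_E$ evenly, and $w$ oddly, to $\mathbb T^3$. Lemma 4.6 gives $\|P_E\|_{5/2}\le CR$.

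For $k\neq0$, the Green function of $|k|^2-\partial_z^2$ is the periodization of $e^{-|k||z|}/(2|k|)$. So (4.3) gives $\|\widehat{\nabla_HP_E}(k)\|_{L^r_z}\le C\|\hat{\mathcal G}(k)\|_{L^r_z}$. Now use $L^a(\mathbb T^2)\subset H^{-3/10}(\mathbb T^2)$, and Minkowski's inequality for $r<2$. For $F=\operatorname{div}_H(v\otimes v)+\nabla_HP_E$ one obtains
$$\Big\|\langle k\rangle^{-3/10}\big(\|\hat F(k)\|_{L^r_z}+\|\widehat{wv}(k)/z_*\|_{L^r_z}\big)\Big\|_{\ell^2}\le CR .\tag{4.13}$$

*Step 2: the part $P_S$.* Let $\tau$ be the pair of traces of $\partial_zv$ at $z=0$ and $z=\pi$, and put $y=\|\tau\|_{H^{-1/5}(\mathbb T^2)}$. The function $P_S$ is harmonic, and on the boundary $\partial_zP_S=\nu\partial_z^2w=-\nu\operatorname{div}_H\tau$. Solving this Neumann problem mode by mode gives $\hat P_S(0,\cdot)=0$ and
$$|\hat P_S(k,z)|\le C|\hat\tau(k)|\,e^{-|k|z_*}.\tag{4.14}$$
Since $H^{1/5}(\mathbb T^2)\subset L^{5/2}(\mathbb T^2)$ and $\|e^{-|k|z_*}\|_{L_z^{5/2}}\le C|k|^{-2/5}$, Minkowski's inequality gives $\|P_S\|_{5/2}\le Cy$.

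*Step 3: the wall shear.* Put $\alpha_k=\nu|k|^2+\varepsilon|k|^{5/2}$. Each mode of $v$ solves the Dirichlet problem
$$(\partial_t-\nu\partial_z^2+\alpha_k)\hat v=\hat f_H-\hat F-\partial_z\widehat{wv}-\widehat{\nabla_HP_S}.$$
Let $\mathcal K(t,\zeta)$ be the $z$-derivative, at $z=0$ or $z=\pi$, of the Dirichlet heat kernel of $\nu\partial_z^2$. The method of images gives, for $t\le T$,
$$|\mathcal K|+\zeta_*|\partial_\zeta\mathcal K|\le Ct^{-1}e^{-c\zeta_*^2/t}.$$
The left-hand side thus has $L^q_\zeta$-norm at most $Ct^{-1+1/(2q)}$.

By Duhamel's formula, $\hat\tau(k,t)$ is obtained by integrating the datum and the right-hand side against $e^{-\alpha_kt}\mathcal K$. The contributions to $y$ are as follows.

- The datum contributes at most $Ct^{-1/4}$, since $\|\zeta_*\mathcal K\|_{L^2_\zeta}\le Ct^{-1/4}$ and $v_0/z_*\in L^2$. The force contributes a constant.
- For $\hat F$ and $\partial_z\widehat{wv}$, integrate by parts in the second term and use (4.13) with $q=r'=10$. Since $\langle k\rangle^{1/10}e^{-\alpha_kt}\le Ct^{-1/25}$, the time kernel is $Ct^{-19/20-1/25}=Ct^{-99/100}$.
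- For $\nabla_HP_S$, use (4.14) with $q=1$. Since $|k|e^{-\alpha_kt}\le Ct^{-2/5}$, the time kernel is $Ct^{-9/10}$.

Altogether,
$$y(t)\le Ct^{-1/4}+C\int_0^t(t-s)^{-99/100}\big(R(s)+y(s)\big)\,ds .$$
By the trace theorem, $y\in L^2(0,t)$ for $t<T'$. Multiply by $e^{-\Lambda t}$ with $\Lambda$ large and apply Young's convolution inequality. The term containing $y$ is absorbed, and $\|y\|_{L^{5/3}(0,t)}\le C+C\|R\|_{L^{5/3}(0,t)}$. Together with Steps 1 and 2 this proves the lemma. ∎

*Proof of Theorem 3.3.* Proposition 4.5 with $p=2l=5/2$ extends by density to $\theta\in H^{5/2}(\mathbb T^2)$. Test the equation for $u_j$ with $|u_j|^{1/2}u_j$, for $j=1,2,3$. These functions vanish on the boundary, and $|\partial_ju_j|\le C|\nabla_Hu|$ for each $j$. So the pressure terms are bounded by $C\|P\|_{5/2}Y^{1/5}Z^{2/5}$, and
$$Y'+cZ\le C\|P\|_{5/2}^{5/3}\,Y^{1/3}+C(1+Y).$$
Put $S(t)=1+\sup_{[0,t]}Y+\int_0^tZ$. Lemma 4.10, (4.12) and Hölder's inequality give
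$$S\le CS^{1/3}\Big(1+\int_0^tD^{5/3}Y^{1/2}(Y+Z)^{1/6}\Big)\le CS^{1/2}\Big(1+\int_0^tD^2S^{3/5}\Big)^{5/6}.$$
Thus $S^{3/5}\le C+C\int_0^tD^2S^{3/5}$, and $S$ is bounded by Grönwall's inequality.

Finally, testing with $A_0u$ gives
$$\frac d{dt}\|u\|_V^2+\|A_0u\|^2\le C\|v\cdot\nabla_Hu\|^2+C\|w\partial_zu\|^2+C,$$
where $\|u\|_V=\|A_0^{1/2}u\|$. The odd extension $\tilde u$ of $u$ satisfies $\|\rho\hat{\tilde u}\|_{\ell^2}\le C\|u\|_V$ and $\|\rho^2\hat{\tilde u}\|_{\ell^2}\le C\|A_0u\|$, with $l=5/4$, $m=1$ and $N=13/5$. Also $\|w\|_{15}\le C\|\nabla w\|_{5/2}\le CZ^{2/5}$, because $\partial_zw=-\operatorname{div}_Hv$. So (4.1) gives
$$\|v\cdot\nabla_Hu\|\le\|v\|_{5/2}\|\nabla_Hu\|_{10}\le C\|u\|_V^{4/25}\|A_0u\|^{21/25},$$
$$\|w\partial_zu\|\le\|w\|_{15}\|\partial_zu\|_{30/13}\le CZ^{2/5}\|u\|_V^{62/75}\|A_0u\|^{13/75}.$$
By Young's inequality,
$$\frac d{dt}\|u\|_V^2\le C\big(1+Z^{30/31}\big)\|u\|_V^2+C .$$
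Since $\int Z\le S$ is bounded, so is $\|u\|_V$. The solution therefore extends to $[0,T]$. ∎
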